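\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}[1]{\lfloor\frac{#1}{2}\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title{A short proof of the upper bound theorem for the\\
  Minkowski sum of three convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short and elementary proof of the theorem of Karavelas,
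  Konaxis and Tzanaki that determines, for all $d\ge2$ and
  $0\le k\le d-1$, how many $k$-faces the Minkowski sum of three
  $d$-polytopes with given numbers of vertices can have.
  We count multisets of vertices of the Cayley polytope, sorting them by
  the smallest face that contains them. This gives the two relevant
  $h$-vectors exactly, up to error terms whose sign is read off from a
  triangulation. No shellings, recurrence relations or commutative
  algebra are needed. One explicit construction, verified by Newton
  interpolation, attains the bounds in all dimensions.

  \bigskip\noindent
  \textit{Key words:} Minkowski sum, convex polytopes, upper bound
  theorem, Cayley trick, half-open decomposition, tight bounds

  \medskip\noindent
  \textit{2020 MSC:} 52B05, 52B11, 52C45, 05A15
\end{abstract}

\section{Introduction}
\label{sec:intro}

We are concerned with the face numbers of the \emph{Minkowski sum}
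$P_1+P_2+P_3=\{p_1+p_2+p_3\mid p_i\in P_i\}$ of three convex
$d$-polytopes in $\reals^d$. Such sums occur in motion planning and in
the study of polynomial systems, and their face numbers govern the cost
of computing them. The largest possible face numbers are known as
functions of the numbers of vertices of the summands, but the existing
proofs are long or use a good deal of algebra. Our purpose is to obtain
them from a direct count.

\paragraph{Preliminaries.}
We write $[3]=\{1,2,3\}$ and $\naturals=\{0,1,2,\ldots\}$, and use
$\subset$ for strict inclusion. For every integer $a$, the binomial
coefficient $\binom{a}{i}$ is $a(a-1)\cdots(a-i+1)/i!$ if $i\ge0$, and
$0$ if $i<0$. Inequalities between power series are meant
coefficientwise.

The faces of a polytope $Q$ include $\emptyset$ and $Q$. We identify a
face with its vertex set, and let $f_k$ denote the number of $k$-faces.
For a family $\yY$ of simplices with at most $e$ vertices each, put
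\[
  H(\yY;t)=\sum_{\sigma\in\yY}\Bigl(\frac{t}{1-t}\Bigr)^{|\sigma|},
  \qquad
  h(\yY;t)=(1-t)^eH(\yY;t)=\sum_{i=0}^{e}h_i(\yY)\,t^i .
\]
The series $H(\yY;t)$ counts, by size, the multisets whose support
belongs to $\yY$. The coefficients $h_i(\yY)$ form the
\emph{$h$-vector}, and comparing powers of $t/(1-t)$ gives
\begin{equation}\label{eq:f-from-h}
  f_{l-1}(\yY)=\sum_{i=0}^{e}\binom{e-i}{l-i}h_i(\yY).
\end{equation}
For the boundary complex $\partial Q$ of a simplicial polytope we take
$e=\dim Q$. We shall use four classical facts.
\begin{enumerate}
\item[(F1)] If $\sigma\ne Q$ is a face of a polytope $Q$, then
  $\sum_G(-1)^{\dim G}=0$, where $G$ runs over the faces of $Q$
  containing $\sigma$. This is the Euler--Poincar\'e relation for the
  face figure of $\sigma$ \cite[Chapter~8]{Gru03}.
\item[(F2)] A simplicial $e$-polytope satisfies $h_i=h_{e-i}$. The
  cyclic $e$-polytope $C_e(n)$ with $n$ vertices has
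  $h_i=\binom{n-e-1+i}{i}$ for $0\le i\le\half{e}$
  \cite[Lecture~8]{Zie95}.
\item[(F3)] If $B\subseteq A$ are finite point sets, then $\conv(B)$
  has a triangulation with vertices in $B$ that extends to a
  triangulation of $\conv(A)$ with vertices in $A$. One may use the
  placing triangulation, with $B$ placed first
  \cite[Section~4.3]{DRS10}.
\item[(F4)] If $Q$ is a polytope, then every polytope $Q'$ sufficiently
  close to $Q$ in the Hausdorff metric satisfies $f_k(Q')\ge f_k(Q)$ for
  all $k$ (see \cite{EGK64} or \cite[Section~5.3]{Gru03}).
\end{enumerate}

\paragraph{Previous work.}
For one summand the problem is solved by McMullen's Upper Bound Theorem
\cite{McM70}. Gritzmann and Sturmfels \cite{GS93} bounded the face
numbers of a Minkowski sum in terms of the edge directions of its
summands. In terms of vertices, Fukuda and Weibel \cite{FW07} settled the
case of two $3$-polytopes, and Weibel \cite{Wei12} determined the largest
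number of vertices of a sum of at least $d$ polytopes. Tight bounds on
all face numbers, in all dimensions, were found for two summands by
Karavelas and Tzanaki \cite{KT12}, and for three by Karavelas, Konaxis
and Tzanaki \cite{KKT12}. The latter proof makes the Cayley polytope
simplicial by stellar subdivisions, and derives a recurrence relation
from vertex links and a specially chosen shelling. It relies on
\cite{KT12}, and proves tightness for $d\ge4$ by an asymptotic analysis
of determinants.

Adiprasito and Sanyal \cite{AS16} then solved the problem for any number
of summands, by developing a relative version of the commutative algebra
behind Stanley's proof of the Upper Bound Theorem \cite{Sta75}. Karavelas
and Tzanaki \cite{KT15} extended the shelling argument to $r<d$ summands.
The extremal examples in both papers draw on a construction of Matschke,
Pfeifle and Pilaud \cite{MPP11}.

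\paragraph{Overview.}
We prove the main result of \cite{KKT12}, which appears below as
Theorem~\ref{thm:final}. Let $d\ge2$, and let $P_1,P_2,P_3$ be
$d$-polytopes in $\reals^d$ with $n_1,n_2,n_3\ge d+1$ vertices.
Throughout the paper we set
\[
  n_S=\sum_{i\in S}n_i,\qquad n=n_{[3]},\qquad
  m=\half{d},\qquad \delta=d-2m .
\]
The result says that, for $1\le k\le d$,
\begin{equation}\label{eq:main}
  \begin{aligned}
    f_{k-1}(P_1+P_2+P_3)\le{}& f_{k+1}(C_{d+2}(n))
    -\sum_{i=0}^{m+1}\binom{d+2-i}{k+2-i}
    \sum_{\emptyset\subset S\subset[3]}(-1)^{|S|}\binom{n_S-d-3+i}{i}\\
    &-\delta\binom{m+1}{k-m}\sum_{i=1}^{3}\binom{n_i-m-2}{m+1},
  \end{aligned}
\end{equation}
and that a single triple of polytopes gives equality for all $k$.

From \cite{KT12,KKT12} we keep the framework: two families $\fF$ and
$\kK$ of faces of the Cayley polytope (Section~\ref{sec:cayley}), and the
equations that identify the upper half of the $h$-vector of $\fF$ with
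the lower half of that of $\kK$. In Section~\ref{sec:ds} we derive these
equations directly from (F1).

The main simplification is in Section~\ref{sec:pos}. There we compare
$\fF$ and $\kK$ with the family of all multisets of vertices, as one does
with monomials in \cite{Sta75,AS16}. The difference consists of multisets
whose sum lies in the interior of a cone, and one lemma about such
multisets supplies every inequality we need. This lemma is an analogue of
Stanley's positivity and monotonicity theorems in Ehrhart theory
\cite{Sta80,Sta93}. Its proof adapts the argument of Beck and Sottile
\cite{BS07}, using the half-open cones of K\"oppe and Verdoolaege
\cite{KV08}. Inequality \eqref{eq:main} and its equality case follow in
Section~\ref{sec:ub}.

In Section~\ref{sec:lb} we construct extremal triples. The idea of
letting the vertices of each summand cluster at one point of a curve, and
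arguing by continuity, comes from \cite[Theorem~2.6]{MPP11}. Our curves
are different, and are chosen to treat all dimensions and all subsets of
the summands at once. Section~\ref{sec:concl} comments on other numbers
of summands.

\section{The Cayley trick}
\label{sec:cayley}

Let $e_1,e_2,e_3$ be the standard basis of $\reals^3$, and let
$\VV_i\subset\reals^3\times\reals^d$ consist of the vectors $(e_i,v)$,
where $v$ is a vertex of $P_i$. For $\emptyset\subset R\subseteq[3]$ put
$\VV_R=\bigcup_{i\in R}\VV_i$ and $\cC_R=\conv(\VV_R)$. The set $\VV_R$
has rank $d+|R|$, and $\dim\cC_R=d+|R|-1$. The \emph{Cayley polytope} is
$\cC=\cC_{[3]}$. It has vertex set $\VV=\VV_{[3]}$, and every $\cC_R$ is
one of its faces.

The \emph{type} of a set $\sigma\subseteq\VV$ is
$\{i\mid\sigma\cap\VV_i\ne\emptyset\}$. Let $\kK$ be the family of all
faces of $\cC$ other than the seven faces $\cC_R$. Let $\fF_R$ consist of
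the members of $\kK$ of type $R$, and put
$\fF=\fF_{[3]}\cup\{\emptyset\}$.

A face of $\cC_R$ of type $R$ is obtained by choosing $u\in\reals^d$ and
taking, for each $i\in R$, the vertices of $P_i$ that minimize
$\ip{u}{\cdot}$. It equals $\cC_R$ if $u=0$. If $u\ne0$, it contains no
$\VV_i$, because each $P_i$ is full-dimensional. Hence $\kK$ is closed
under taking subfaces. For $R=[3]$ and $u\ne0$, the same vertices
determine the face of $P_1+P_2+P_3$ that minimizes $\ip{u}{\cdot}$, whose
dimension is smaller by two. This bijection is the \emph{Cayley trick}
\cite{HRS00}, and it gives
\begin{equation}\label{eq:cayley}
  f_{k-1}(P_1+P_2+P_3)=f_{k+1}(\fF),\qquad 1\le k\le d.
\end{equation}

Call the triple $(P_1,P_2,P_3)$ \emph{simplicial} if all members of $\kK$
are simplices. Call it \emph{generic} if, for each $R$, every
$\sigma\subseteq\VV$ of type $R$ with $|\sigma|\le d+|R|$ is linearly
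independent. Independence of $\sigma$ can be tested in $\reals^d$: within
each $\sigma\cap\VV_i$, $i\in R$, subtract one point from the others, and
check that the resulting $|\sigma|-|R|$ differences are independent.

\begin{lemma}\label{lem:generic}
  Generic triples are simplicial, and it suffices to prove
  \eqref{eq:main} for generic triples.
\end{lemma}

\begin{proof}
  A face in $\fF_R$ has rank less than $d+|R|$. In a generic triple it
  therefore has no subset of type $R$ and size $d+|R|$. So it has fewer
  than $d+|R|$ vertices, and these are independent.

  Genericity asks that finitely many Gram determinants, each a nonzero
  polynomial in the coordinates of the vertices, do not vanish. It can
  thus be achieved by an arbitrarily small perturbation of the vertices.
  This preserves the dimension and the number of vertices of each $P_i$,
  and by (F4) it does not decrease any face number of the sum.
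\end{proof}

In Sections~\ref{sec:ds} and~\ref{sec:pos}, and in the lemmas of
Section~\ref{sec:ub}, the triple is assumed to be simplicial. Following
\cite{AS16}, we call a simplicial triple \emph{Minkowski neighborly} if,
for each $\emptyset\subset R\subseteq[3]$, every $\sigma\subseteq\VV$ of
type $R$ with $|\sigma|\le\half{d+|R|-1}$ belongs to $\fF_R$.

\section{\texorpdfstring{$h$}{h}-vectors and Dehn--Sommerville-like
  equations}
\label{sec:ds}

We form the $h$-vectors of $\fF$ and $\kK$ with $e=d+2$. The following
equations were first obtained in \cite{KKT12}.

\begin{lemma}\label{lem:ds}
  We have $h_{d+2-k}(\fF)=h_k(\kK)$ for $0\le k\le d+2$.
\end{lemma}

\begin{proof}
  Fix $\sigma\in\kK$. For each nonempty $R$ containing the type of
  $\sigma$, apply (F1) to $\sigma$ and $\cC_R$, multiply by
  $(-1)^{3-|R|}$, and add the results. The term of a face
  $G\supseteq\sigma$ is multiplied by $\sum_R(-1)^{3-|R|}$, where $R$
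  runs over the nonempty sets containing the type of $G$. This sum is $1$
  if $G$ is empty or has type $[3]$, and is $0$ otherwise. Only $\cC$ and
  the members of $\fF$ survive, and since $\dim\cC=d+2$ we get
  \[
    \sum_{\tau\in\fF,\ \tau\supseteq\sigma}(-1)^{d+2-|\tau|}=1 .
  \]
  Every subset of a face $\tau\in\fF$ lies in $\kK$, and
  $\sum_{\sigma\subseteq\tau}t^{|\sigma|}(1-t)^{|\tau|-|\sigma|}=1$.
  Therefore
  \[
    t^{d+2}h(\fF;1/t)=\sum_{\tau\in\fF}(t-1)^{d+2-|\tau|}
    =\sum_{\tau\in\fF}(-1)^{d+2-|\tau|}
    \sum_{\sigma\subseteq\tau}t^{|\sigma|}(1-t)^{d+2-|\sigma|}
    =h(\kK;t).\qedhere
  \]
\end{proof}

\section{Positivity and monotonicity relations}
\label{sec:pos}

Let $A$ be a finite set of vectors of rank $\rho$, lying in an affine
hyperplane that misses the origin. A \emph{multiset} on $A$ is a vector
$\alpha\in\naturals^A$. It has size $|\alpha|=\sum_a\alpha_a$ and sum
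$\pi(\alpha)=\sum_a\alpha_a\,a$. We call $\alpha$ \emph{interior} if
$\pi(\alpha)$ lies in the relative interior of $\cone(A)$. Equivalently,
the smallest face of $\conv(A)$ containing the support of $\alpha$ is
$\conv(A)$ itself. Define
\[
  N_A(t)=\sum_{\alpha\text{ interior}}t^{|\alpha|},
  \qquad E_A(t)=(1-t)^{\rho}N_A(t).
\]

\begin{lemma}\label{lem:key}
  If $B\subseteq A$ has the same linear span as $A$, then
  $0\le E_B\le E_A$.
\end{lemma}

\begin{proof}
  We work in the span of $A$. By (F3) there are families
  $\tT_B\subseteq\tT_A$ of bases, contained in $B$ and $A$ respectively,
  that generate the maximal cones of triangulations of $\cone(B)$ and
  $\cone(A)$. Choose $x$ in the interior of $\cone(B)$ and on no linear
  hyperplane spanned by vectors of $A$. For $I\in\tT_A$ let
  \[
    \Gamma_I=\{p\mid p-\eps x\in\cone(I)
    \text{ for all sufficiently small }\eps>0\}.
  \]
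  Given $p$, the points $p-\eps x$ with small $\eps>0$ stay in one open
  region of the arrangement of those hyperplanes. They lie in $\cone(A)$
  exactly when $p$ is in its interior. Hence the sets $\Gamma_I$,
  $I\in\tT_A$, partition the interior of $\cone(A)$. In the same way,
  those with $I\in\tT_B$ partition the interior of $\cone(B)$. In
  coordinates with respect to the basis $I$, the set $\Gamma_I$ is given
  by one inequality for each $a\in I$, namely $p_a>0$ if $x_a>0$, and
  $p_a\ge0$ if $x_a<0$.

  Now fix $I\in\tT_A$ and $\beta\in\naturals^{A\setminus I}$, and
  consider the multisets $\alpha$ that agree with $\beta$ outside $I$.
  For $a\in I$, the $a$-th coordinate of $\pi(\alpha)$ is
  $\alpha_a+\pi(\beta)_a$. So the condition $\pi(\alpha)\in\Gamma_I$
  amounts to separate lower bounds $\alpha_a\ge c_a$, $a\in I$, where the
  $c_a\in\naturals$ depend only on $I$ and $\beta$. These multisets
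  contribute $t^{c(I,\beta)}/(1-t)^\rho$ to $N_A$, where
  $c(I,\beta)=|\beta|+\sum_{a\in I}c_a$. Consequently
  \[
    E_A(t)=\sum_{I\in\tT_A}\ \sum_{\beta\in\naturals^{A\setminus I}}
    t^{c(I,\beta)} .
  \]
  By the same count, $E_B$ is the part of this sum in which $I\in\tT_B$
  and $\beta$ vanishes outside $B$.
\end{proof}

For $A=\VV_R$ we write $N_R$ and $E_R$, so that
$E_R=(1-t)^{d+|R|}N_R$, and we abbreviate $\{i\}$ to $i$ in subscripts.

\begin{lemma}\label{lem:ineq}
  We have $E_R\ge0$ for all $\emptyset\subset R\subseteq[3]$, and
  $E_{\{i,j\}}\ge tE_i$ for all $i\ne j$.
\end{lemma}

\begin{proof}
  The first claim is Lemma~\ref{lem:key} with $A=B=\VV_R$. For the
  second, take $A=\VV_{\{i,j\}}$ and $B=\VV_i\cup\{w\}$ with $w\in\VV_j$.
  Both sets have rank $d+2$. Since $\conv(B)$ is a pyramid with apex $w$,
  an interior multiset on $B$ is an interior multiset on $\VV_i$ together
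  with at least one copy of $w$. Thus $N_B=\frac{t}{1-t}N_i$, that is,
  $E_B=tE_i$.
\end{proof}

The series $E_R$ are exactly the error terms in the upper bound problem.

\begin{lemma}\label{lem:count}
  The following identities hold:
  \begin{align}
    h(\fF;t)&=\sum_{\emptyset\subset S\subseteq[3]}
    (-1)^{3-|S|}(1-t)^{d+2-n_S}-\frac{E_{[3]}}{1-t},\label{eq:hF}\\
    h(\kK;t)&=(1-t)^{d+2-n}-\frac{E_{[3]}}{1-t}-\sum_{|R|=2}E_R
    -(1-t)\sum_{i=1}^3E_i,\label{eq:hK}\\
    E_i&=(1-t)^{d+1-n_i}-(1-t)\,h(\partial P_i;t).\label{eq:hP}
  \end{align}
  Moreover, the triple is Minkowski neighborly if and only if, for each
  $R$, the series $E_R$ has no term of degree at most $\half{d+|R|-1}$.
\end{lemma}

\begin{proof}
  Sort the multisets on $\VV$ by the smallest face of $\cC$ that contains
  their support. This face has the same type as the support. Either it
  belongs to $\kK$, in which case it is a simplex and equals the support,
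  or it is some $\cC_R$, in which case we have an interior multiset on
  $\VV_R$. Count first the multisets that are empty or of type $[3]$,
  then all multisets, and then those supported in $\VV_i$:
  \begin{align*}
    1+\prod_{i=1}^3\bigl((1-t)^{-n_i}-1\bigr)&=H(\fF;t)+N_{[3]},\\
    (1-t)^{-n}&=H(\kK;t)+\sum_{\emptyset\subset R\subseteq[3]}N_R,\\
    (1-t)^{-n_i}&=H(\partial P_i;t)+N_i.
  \end{align*}
  Multiplying the first two equations by $(1-t)^{d+2}$, and the third by
  $(1-t)^{d+1}$, gives \eqref{eq:hF}--\eqref{eq:hP}. The same sorting
  shows that the lowest degree occurring in $N_R$, and hence in $E_R$, is
  the least size of a set of type $R$ that is not in $\fF_R$. This proves
  the last claim.
\end{proof}

\section{Upper bounds}
\label{sec:ub}

We now compare coefficients, recalling that the coefficient of $t^k$ in
$(1-t)^{-a}$ is $\binom{a-1+k}{k}$ for every integer $a$.

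\begin{lemma}\label{lem:hF}
  For $0\le k\le m+1$,
  \[
    h_k(\fF)\le\sum_{\emptyset\subset S\subseteq[3]}(-1)^{3-|S|}
    \binom{n_S-d-3+k}{k}.
  \]
  All these inequalities are equalities if and only if $E_{[3]}$ has no
  term of degree at most $m+1$.
\end{lemma}

\begin{proof}
  This follows from \eqref{eq:hF}, because $E_{[3]}\ge0$.
\end{proof}

\begin{lemma}\label{lem:hK}
  For $0\le k\le m$ we have $h_k(\kK)\le\binom{n-d-3+k}{k}$. If $d$ is
  odd, then also
  \[
    h_{m+1}(\kK)\le\binom{n-d-2+m}{m+1}
    -\sum_{i=1}^3\binom{n_i-m-2}{m+1}.
  \]
  All these inequalities are equalities if and only if the $E_R$ with
  $|R|\ge2$ have no term of degree at most $\half{d+1}$, and the $E_i$
  have no term of degree at most $m$.
\end{lemma}

\begin{proof}
  Reading indices modulo $3$, we can rewrite \eqref{eq:hK} as
  \[
    (1-t)^{d+2-n}-h(\kK;t)=\frac{E_{[3]}}{1-t}
    +\sum_{i=1}^3\bigl(E_{\{i,i+1\}}-tE_i\bigr)+\sum_{i=1}^3E_i .
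  \]
  Every summand on the right is nonnegative by Lemma~\ref{lem:ineq},
  which proves the first bound. If $d=2m+1$, then
  $h_{m+1}(\partial P_i)=h_m(\partial P_i)$ by (F2). So, by
  \eqref{eq:hP}, the coefficient of $t^{m+1}$ in $E_i$ is exactly
  $\binom{n_i-m-2}{m+1}$, which proves the second bound.

  Equality holds throughout if and only if the $E_i$ vanish up to degree
  $m$, and the other summands vanish up to degree $\half{d+1}$. The first
  condition makes $tE_i$ vanish up to degree $m+1\ge\half{d+1}$, and the
  claim follows.
\end{proof}

\begin{theorem}\label{thm:ub}
  Inequality \eqref{eq:main} holds for every triple of $d$-polytopes in
  $\reals^d$, $d\ge2$, and every $1\le k\le d$. A simplicial triple gives
  equality for all $k$ if and only if it is Minkowski neighborly.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:generic} we may assume that the triple is simplicial.
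  Let $(h_i^*)$ be the $h$-vector of $C_{d+2}(n)$, so that
  $h_i^*=h_{d+2-i}^*=\binom{n-d-3+i}{i}$ for $0\le i\le m+1$.
  Lemma~\ref{lem:hF} says that
  \[
    h_i(\fF)\le h_i^*-\sum_{\emptyset\subset S\subset[3]}(-1)^{|S|}
    \binom{n_S-d-3+i}{i},\qquad 0\le i\le m+1.
  \]
  For $i\ge m+2$ we have $h_i(\fF)=h_{d+2-i}(\kK)$ by Lemma~\ref{lem:ds},
  and $d+2-i\le m+\delta$. Hence Lemma~\ref{lem:hK} gives
  \[
    h_{m+2}(\fF)\le h_{m+2}^*-\delta\sum_{j=1}^3\binom{n_j-m-2}{m+1},
    \qquad h_i(\fF)\le h_i^*,\quad m+2<i\le d+2.
  \]
  Multiply the inequality for $h_i(\fF)$ by $\binom{d+2-i}{k+2-i}\ge0$
  and sum over $i$. By \eqref{eq:f-from-h} and \eqref{eq:cayley}, the
  left-hand sides add up to $f_{k-1}(P_1+P_2+P_3)$, and the terms $h_i^*$
  add up to $f_{k+1}(C_{d+2}(n))$. When $\delta=1$, the multiplier for
  $i=m+2$ is $\binom{m+1}{k-m}$. This proves \eqref{eq:main}.

  For $k=d$ every multiplier is $1$. So \eqref{eq:main} is an equality
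  for all $k$ exactly when all the inequalities of Lemmas~\ref{lem:hF}
  and~\ref{lem:hK} are equalities. By the last claim of
  Lemma~\ref{lem:count}, this means that the triple is Minkowski
  neighborly.
\end{proof}

\section{Tightness of upper bounds}
\label{sec:lb}

It remains to find a Minkowski neighborly triple for any given $d\ge2$
and $n_1,n_2,n_3\ge d+1$. For $i\in[3]$ consider the integers
\[
  \theta_{i,1}=-i,\qquad \theta_{i,j}=id+j,\quad 2\le j\le d,
\]
and put
$a_{i,j}=(1,\theta_{i,j},\theta_{i,j}^2,\ldots,\theta_{i,j}^{d-1})
\in\reals^d$. The $3d$ integers $\theta_{i,j}$ are distinct, so any $d$
of the vectors $a_{i,j}$ are linearly independent. For $\eps>0$ define
\[
  \gamma_i(s)=\sum_{j=1}^{d}s^j a_{i,j},\qquad
  P_i=\conv\{\gamma_i(\eps),\gamma_i(2\eps),\ldots,\gamma_i(n_i\eps)\}.
\]
Each $\gamma_i$ is the image of the moment curve under an invertible
linear map. Thus $P_i$ is a cyclic $d$-polytope with $n_i$ vertices.

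Let $\gamma_i[s_0,\ldots,s_j]$ denote the divided difference of
$\gamma_i$ at the nodes $s_0,\ldots,s_j$, which may be repeated. Newton's
interpolation formula reads
\begin{equation}\label{eq:newton}
  \gamma_i(s)-\gamma_i(s_0)
  =\sum_{j=1}^{l-1}\gamma_i[s_0,\ldots,s_j]\prod_{p<j}(s-s_p)
  +\gamma_i[s_0,\ldots,s_{l-1},s]\prod_{p<l}(s-s_p).
\end{equation}
For $1\le j\le d$, the vector $\gamma_i[s_0,\ldots,s_j]$ is a polynomial
in the nodes, and it equals $a_{i,j}$ when all of them are $0$. So, for
nodes in $\{\eps,2\eps,\ldots,n_i\eps\}$,
\begin{equation}\label{eq:limit}
  \gamma_i[s_0,\ldots,s_j]\to a_{i,j}\qquad\text{as }\eps\to0 .
\end{equation}

\begin{lemma}\label{lem:construction}
  For all sufficiently small $\eps>0$, the triple $(P_1,P_2,P_3)$ is
  generic and Minkowski neighborly.
\end{lemma}

\begin{proof}
  Label the vertices of $P_i$ by $1,\ldots,n_i$, independently of $\eps$.
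  There are finitely many sets $\sigma$ of labeled vertices, so we may
  treat them one at a time. Let $\sigma$ have type $R\ne\emptyset$, and
  let $k_i=|\sigma\cap\VV_i|$ for $i\in R$.

  Suppose first that $|\sigma|\le d+|R|$, and let $s_0,\ldots,s_{k_i-1}$
  be the parameters of the points of $\sigma$ on $\gamma_i$. By
  \eqref{eq:newton}, the differences $\gamma_i(s_j)-\gamma_i(s_0)$,
  $1\le j<k_i$, span the same space as the vectors
  $\gamma_i[s_0,\ldots,s_j]$, $1\le j<k_i$. Taken over all $i\in R$,
  these are at most $d$ vectors, and by \eqref{eq:limit} they tend to
  distinct vectors $a_{i,j}$. They are therefore independent for small
  $\eps$. This proves genericity.

  Suppose next that $2|\sigma|\le d+|R|-1$, that is,
  $\sum_{i\in R}(2k_i-1)\le d-1$. In particular $2k_i\le d$. The
  polynomial
  \[
    q(\theta)=\prod_{i\in R}\ \prod_{j=1}^{2k_i-1}(\theta-\theta_{i,j})
  \]
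  has degree at most $d-1$, and its coefficient vector $u\in\reals^d$
  satisfies $\ip{u}{a_{i,j}}=q(\theta_{i,j})$. The roots $\theta_{i,1}$
  of $q$ are negative, and the other roots come in pairs
  $\theta_{i,2l},\theta_{i,2l+1}$ of consecutive integers. Hence $q$ is
  positive at every positive integer that is not a root. So, for
  $i\in R$,
  \[
    \ip{u}{a_{i,j}}=0,\quad 1\le j<2k_i,
    \qquad\text{and}\qquad \ip{u}{a_{i,2k_i}}>0 .
  \]

  Let $s_{i,0},\ldots,s_{i,2k_i-1}$ be the parameters of the points of
  $\sigma$ on $\gamma_i$, each listed twice. Let $u_\eps$ be the
  projection of $u$ onto the orthogonal complement of the vectors
  $\gamma_i[s_{i,0},\ldots,s_{i,j}]$, where $i\in R$ and $1\le j<2k_i$.
  By \eqref{eq:limit}, these vectors tend to linearly independent vectors
  orthogonal to $u$, so $u_\eps\to u$. Formula \eqref{eq:newton} with
  $l=2k_i$ now gives
  \[
    \ip{u_\eps}{\gamma_i(s)-\gamma_i(s_{i,0})}
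    =\ip{u_\eps}{\gamma_i[s_{i,0},\ldots,s_{i,2k_i-1},s]}
    \prod_{p<2k_i}(s-s_{i,p}).
  \]
  For $s\in\{\eps,\ldots,n_i\eps\}$, the first factor on the right tends
  to $\ip{u}{a_{i,2k_i}}>0$. The product is a square that vanishes only
  at the parameters of $\sigma$. Thus, for small $\eps$ and each
  $i\in R$, the vertices of $P_i$ that minimize $\ip{u_\eps}{\cdot}$ are
  precisely those in $\sigma$. Since $u_\eps\ne0$, this shows that
  $\sigma\in\fF_R$.
\end{proof}

Theorem~\ref{thm:ub} and Lemmas~\ref{lem:generic}
and~\ref{lem:construction} together give the complete result.

\begin{theorem}[Karavelas, Konaxis and Tzanaki]\label{thm:final}
  Fix $d\ge2$ and $n_1,n_2,n_3\ge d+1$. Any three $d$-polytopes
  $P_1,P_2,P_3$ in $\reals^d$ with $n_1,n_2,n_3$ vertices satisfy
  \eqref{eq:main} for $1\le k\le d$, and some such triple gives equality
  for all these $k$ simultaneously.
\end{theorem}

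\section{Summary and open problems}
\label{sec:concl}

We have reduced the upper bounds for three summands to the exact
identities of Lemma~\ref{lem:count} and two inequalities, $E_R\ge0$ and
$E_{\{i,j\}}\ge tE_i$. Both inequalities come from cutting a cone into
half-open simplicial cones. For a single simplicial polytope the argument
is shorter still: dividing \eqref{eq:hP} by $1-t$ and using $E_i\ge0$
gives McMullen's inequalities
$h_k(\partial P_i)\le\binom{n_i-d-1+k}{k}$.

The proofs of Lemmas~\ref{lem:ds}, \ref{lem:ineq}, \ref{lem:count}
and~\ref{lem:construction} make no essential use of the number of
summands, but that of Lemma~\ref{lem:hK} does. For $r$ summands, $E_R$
enters $h(\kK;t)$ with the factor $(1-t)^{r-1-|R|}$, so higher differences
of its coefficients have to be controlled when $r\ge4$. We have not done
this, and it would be interesting to know whether the general theorem of
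Adiprasito and Sanyal \cite{AS16} can be obtained from a count of the same
kind.

\end{document}
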